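\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\wt}{{\mathrm{wt}}}
\newcommand{\tr}{{\mathrm{Tr}}}
\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\bc}{{\mathbf{c}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}

\begin{document}

\title{Ternary Codes from the Helleseth--Kumar--Martinsen Difference Sets: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding showed that the Helleseth--Kumar--Martinsen difference set in $\gf(3^{3h})$, with $h$ odd, defines a three-weight ternary code, and found its weight distribution. This paper gives a short proof of that theorem from one factorisation and the orthogonality of additive characters. Ranks of quadratic forms, Gauss sums and the Pless power moments are not used. The proof also lists the codewords of each weight, and explains the multiplicities $3^{2h}\pm 3^h$ as the numbers of nontrivial elements in two groups of roots of unity.
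\end{abstract}

\section{Introduction}

In what follows, $h$ is a positive integer and
$$
e=3^h, \qquad q=e^3=3^{3h}, \qquad \ell=e^2-e+1.
$$
A ternary code has parameters $[n,\kappa,d]$ if it is a subspace of $\gf(3)^n$ of dimension $\kappa$ whose smallest nonzero Hamming weight is $d$. We write $A_w$ for the number of its codewords of weight $w$, and call $\sum_w A_wz^w$ its weight enumerator.

Let $\tr$ be the absolute trace of $\gf(q)$. A subset $D$ of $\gf(q)$ gives the ternary code
$$
\C_D=\{\bc_b: b\in\gf(q)\}, \qquad \bc_b=(\tr(bx))_{x\in D}.
$$
Ding \cite{Ding15} studied codes of this kind, over various fields, for sets $D$ that come from $2$-designs. Most of his families are handled in a few lines from known character sums. The deepest result, \cite[Theorem 16]{Ding15}, concerns the difference sets of Helleseth, Kumar and Martinsen \cite{HKM01}. Its proof passes through eight lemmas on quadratic forms and their exponential sums, three of them quoted from other papers, and ends by solving the first three Pless power moments.

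Our aim is to prove that theorem from first principles. The weights are governed by a character sum $W(u)$. We write down $e^2$ values of $u$ at which an associated polynomial splits into two additive factors, and the splitting gives $|W(u)|\geq e^2$. These values exhaust Parseval's identity, so $W$ vanishes at all other points. For each of them $u-1$ is visibly a square, which is why there are only three weights. Earlier work is discussed in Section \ref{sec-remarks}.

\section{Mathematical foundations}

\subsection{Additive characters}

Put $\chi(z)=\exp(2\pi\sqrt{-1}\,\tr(z)/3)$, and let $T(z)=z+z^e+z^{e^2}$ be the trace from $\gf(q)$ to $\gf(e)$. For $z\in\gf(q)$, the orthogonality relations in these two fields \cite[Chapter 5]{LN} read
\begin{equation}\label{eqn-orth}
\sum_{x\in\gf(q)}\chi(xz)=\begin{cases} q & \text{if } z=0,\\ 0 & \text{otherwise,}\end{cases}
\qquad
\sum_{\lambda\in\gf(e)}\chi(\lambda z)=\begin{cases} e & \text{if } T(z)=0,\\ 0 & \text{otherwise.}\end{cases}
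\end{equation}
Define
$$
W(u)=\sum_{x\in\gf(q)}\chi(x^\ell+ux), \qquad u\in\gf(q).
$$
Expanding $|W(u)|^2$ and using the first relation gives Parseval's identity
\begin{equation}\label{eqn-parseval}
\sum_{u\in\gf(q)}|W(u)|^2=q^2=e^6.
\end{equation}

\subsection{Two groups of roots of unity}

For $\sigma\in\{1,-1\}$, let
$$
U_\sigma=\{t\in\gf(q^2): t^{e^2+\sigma e+1}=1\}, \qquad
S_\sigma=\{t+t^{-1}: t\in U_\sigma,\ t\neq 1\}.
$$
Since $(e-\sigma)(e^2+\sigma e+1)=q-\sigma$ divides $q^2-1$, the group $U_\sigma$ has the odd order $e^2+\sigma e+1$, and $t^q=t^\sigma$ for $t\in U_\sigma$. Thus $t+t^{-1}$ lies in $\gf(q)$, and it is nonzero because $t^2\neq -1$. The value of $t+t^{-1}$ determines the pair $\{t,t^{-1}\}$, and $t\neq t^{-1}$ when $t\neq 1$. Hence
\begin{equation}\label{eqn-size}
S_\sigma\subseteq\gf(q)^*, \qquad |S_\sigma|=\frac{e^2+\sigma e}{2}.
\end{equation}

\section{Linear codes from the Helleseth--Kumar--Martinsen difference sets}

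\subsection{The codes and their weights}

Fix a generator $\alpha$ of $\gf(q)^*$. The set introduced in \cite{HKM01} is
\begin{equation}\label{eqn-D}
D=\left\{\alpha^i: \tr(\alpha^i+\alpha^{i\ell})=0,\ 0\leq i<\frac{q-1}{2}\right\}.
\end{equation}
We shall not use the fact that it is a difference set. The first assertion below is Ding's theorem. The second comes with our proof at no extra cost.

\begin{table}[ht]
\centering
\caption{Weights and multiplicities in Theorem \ref{thm-main}}\label{tab-main}
\begin{tabular}{|c|c|}\hline
Weight $w$ & Multiplicity $A_w$\\ \hline
$0$ & $1$\\ \hline
$3^{3h-2}-3^{2h-2}$ & $3^{2h}+3^h$\\ \hline
$3^{3h-2}$ & $3^{3h}-2\times 3^{2h}-1$\\ \hline
$3^{3h-2}+3^{2h-2}$ & $3^{2h}-3^h$\\ \hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm-main}
For odd $h$, the set $D$ in (\ref{eqn-D}) defines a
$$
\left[\frac{3^{3h-1}-1}{2},\ 3h,\ 3^{3h-2}-3^{2h-2}\right]
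$$
ternary code $\C_D$ whose weight distribution is given in Table \ref{tab-main}.

Moreover, for $\sigma\in\{1,-1\}$, the codeword $\bc_b$ has weight $3^{3h-2}-\sigma 3^{2h-2}$ if and only if $b=\pm v^2$ for some $v\in S_\sigma$.
\end{theorem}

\subsection{The evaluation of $W$}

The two lemmas of this subsection hold for every $h$. The first is a standard substitution which turns $W(u)$ into a count of zeros.

\begin{lemma}\label{lem-count}
For $u\in\gf(q)$, let $Z(u)$ be the number of $y\in\gf(q)$ with $T(y^2+uy^{e+1})=0$. Then
$$
(e-1)W(u)=eZ(u)-e^3.
$$
\end{lemma}

\begin{proof}
The homomorphism $(\lambda,y)\mapsto\lambda y^{e+1}$ from $\gf(e)^*\times\gf(q)^*$ to $\gf(q)^*$ is onto, because $x=x^{e^2+e+1}(x^{-e})^{e+1}$. So, as $(\lambda,y)$ runs over $\gf(e)^*\times\gf(q)$, the element $x=\lambda y^{e+1}$ takes each value in $\gf(q)$, including $0$, exactly $e-1$ times. Also $x^\ell=\lambda^\ell y^{e^3+1}=\lambda y^2$. By (\ref{eqn-orth}),
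\[
(e-1)W(u)=\sum_{y\in\gf(q)}\ \sum_{\lambda\in\gf(e)^*}\chi\left(\lambda(y^2+uy^{e+1})\right)=eZ(u)-e^3. \qedhere
\]
\end{proof}

The second lemma contains the main idea.

\begin{lemma}\label{lem-W}
We have $W(u)=e^2$ for $u\in S_1$, $W(u)=-e^2$ for $u\in S_{-1}$, and $W(u)=0$ for all other $u\in\gf(q)$.
\end{lemma}

\begin{proof}
Let $u=t+t^{-1}$ with $t\in U_\sigma$ and $t\neq 1$. Consider the additive map
$$
L_t(y)=y+ty^e+t^{-e^2}y^{e^2}
$$
from $\gf(q)$ to $\gf(q^2)$, and let $V_t$ be its kernel. For $y\in\gf(q)$ we have
\begin{align}
L_t(y)L_{1/t}(y)&=y^2+y^{2e}+y^{2e^2}+uy^{1+e}+u^ey^{e+e^2}+u^{e^2}y^{e^2+1}=T(y^2+uy^{e+1}), \label{eqn-factor}\\
t^\sigma L_t(y)^e&=y+t^\sigma y^e+t^{e+\sigma}y^{e^2}=L_{t^\sigma}(y). \label{eqn-frob}
\end{align}
In (\ref{eqn-factor}), the coefficient of $y^{e+e^2}$ is $t^{1+e^2}+t^{-1-e^2}$, which equals $u^e$ since $t^{1+e^2}=t^{-\sigma e}$. In (\ref{eqn-frob}) we used $t^{e^3}=t^\sigma$ and $t^{e+\sigma}=t^{-\sigma e^2}$.

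By (\ref{eqn-factor}), $Z(u)=|V_t\cup V_{1/t}|$. The difference
$$
L_t(y)-L_{1/t}(y)=(t-t^{-1})y^e-(t-t^{-1})^{e^2}(y^e)^e
$$
is a polynomial of degree $e$ in $y^e$, so $|V_t\cap V_{1/t}|\leq e$.

If $\sigma=1$, then (\ref{eqn-frob}) says that every value $z$ of $L_t$ satisfies $tz^e=z$. Hence $L_t$ takes at most $e$ values, and $|V_t|\geq e^2$. The same holds for $V_{1/t}$. Thus $Z(u)\geq 2e^2-e$, and Lemma \ref{lem-count} gives $W(u)\geq e^2$.

If $\sigma=-1$, then (\ref{eqn-frob}) shows that $V_t=V_{1/t}$. Thus $Z(u)\leq e$, and Lemma \ref{lem-count} gives $W(u)\leq -e^2$.

In particular $S_1$ and $S_{-1}$ are disjoint. By (\ref{eqn-size}) their union has $e^2$ elements, and each contributes at least $e^4$ to the sum (\ref{eqn-parseval}), whose total is $e^6$. So each contributes exactly $e^4$, and all other terms are zero.
\end{proof}

\subsection*{{\bf Proof of Theorem \ref{thm-main}:}}

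Let $B_\sigma=\{u-1: u\in S_\sigma\}$. By Lemma \ref{lem-W}, $W(1+b)$ equals $\sigma e^2$ for $b\in B_\sigma$ and vanishes for $b\notin B_1\cup B_{-1}$. Squaring permutes $U_\sigma\setminus\{1\}$, and in characteristic $3$
$$
t^2+t^{-2}-1=(t+t^{-1})^2.
$$
Therefore $B_\sigma=\{v^2: v\in S_\sigma\}$, and this set consists of nonzero squares of $\gf(q)$. In particular, $W(1)=0$.

Let $n=|D|$. Since $\ell$ is odd and $\alpha^{(q-1)/2}=-1$, the zero set of $\tr(x+x^\ell)$ is the disjoint union of $\{0\}$, $D$ and $-D$. We sum $\chi(bx)$ over this set in two ways. A pair $\{x,-x\}$ contributes $2$ if $\tr(bx)=0$, and $-1$ otherwise. The indicator function of the set is $(1+\chi(x+x^\ell)+\chi(-x-x^\ell))/3$. Replacing $x$ by $-x$ in the last of the three resulting sums, we obtain
$$
1+2n-3\,\wt(\bc_b)=\frac13\Bigg(\sum_{x\in\gf(q)}\chi(bx)+W(1+b)+W(1-b)\Bigg).
$$
The case $b=0$ gives $1+2n=q/3$, which is the stated length. For $b\neq 0$ we then get
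\begin{equation}\label{eqn-weight}
\wt(\bc_b)=\frac{q-W(1+b)-W(1-b)}{9}.
\end{equation}

As $h$ is odd, $-1$ is a nonsquare in $\gf(q)$, so the four sets $B_1$, $B_{-1}$, $-B_1$, $-B_{-1}$ are pairwise disjoint. By (\ref{eqn-weight}), the weight of $\bc_b$ is $(e^3-\sigma e^2)/9$ for the $e^2+\sigma e$ elements $b$ of $B_\sigma\cup(-B_\sigma)$, and is $e^3/9$ for the remaining $e^3-2e^2-1$ nonzero $b$. These weights are positive, so $b\mapsto\bc_b$ is injective and the dimension is $3h$. Both assertions follow. \qed

\begin{example}
For $h=1$, the groups $U_1$ and $U_{-1}$ have orders $13$ and $7$, and the weight enumerator is $1+12z^2+8z^3+6z^4$. For $h=3$, the orders are $757$ and $703$, and the weight enumerator is $1+756z^{2106}+18224z^{2187}+702z^{2268}$. Both agree with the Magma computations reported in \cite{Ding15}.
\end{example}

\section{Concluding remarks}\label{sec-remarks}

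The proof in \cite{Ding15} bounds the rank of every form $Q_u(y)=\tr(y^2+uy^{e+1})$. It then shows, by elimination in two systems of three equations, that $Q_u$ and $Q_{-1-u}$ cannot both be degenerate. That argument also ends by playing a square against the nonsquare $-1$, and we owe this last step to it. Here the square is simply $(t+t^{-1})^2$, the forms with $u\notin S_1\cup S_{-1}$ are never examined, and the signs and multiplicities are read off directly.

Among later papers, Xiang \cite{Xiang15} takes Ding's theorem as an input to treat the complement of $D$. Xia and Li \cite{XiaLi} obtain three-weight codes from the related sets $\{x:\tr(x^d)=a\}$, using Gauss sums and published results on the ranks and value distributions of quadratic forms. Zhou \cite{Zhou18} constructs three-weight ternary codes from the difference sets of the Helleseth--Gong functions, for more general extension degrees; we have not been able to consult the text of that paper. We know of no earlier proof of Theorem \ref{thm-main} that avoids the rank theory of quadratic forms.

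Several of our ingredients are classical. The values of $W$ and their frequencies are a special case of results of Trachtenberg \cite{Trach} and Helleseth \cite{Hell76} on the crosscorrelation of $m$-sequences. The substitution in Lemma \ref{lem-count} and the use of power moments such as (\ref{eqn-parseval}) are standard in that subject, which is surveyed in \cite{Katz}. The link between such sums and point counts on quadrics appears in Games \cite{Games}. Behind (\ref{eqn-factor}) lies the familiar parametrisation of the Cayley cubic $u_0^2+u_1^2+u_2^2-u_0u_1u_2=4$ by $u_i=t_i+t_i^{-1}$ with $t_0t_1t_2=1$. What we have not found elsewhere is its use to locate the support of $W$, as in Lemma \ref{lem-W}, and the resulting description of the codewords of each weight.

The parity of $h$ was used only in the last paragraph of the proof. For even $h$, Lemma \ref{lem-W} and (\ref{eqn-weight}) still give the weight of each nonzero codeword, in the form $3^{3h-2}+j\,3^{2h-2}$ with $j\in\{0,\pm1,\pm2\}$. The multiplicities then depend on the sizes of the sets $B_\sigma\cap(-B_\tau)$ for $\sigma,\tau\in\{1,-1\}$, which we do not determine here.

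\end{document}
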